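# Birational invariance of principal value integrals without minimal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veys proved that motivic principal value integrals are birational invariants on surfaces of nonnegative Kodaira dimension. We give an elementary proof, which uses neither minimal models, nor resolution of singularities, nor a factorization theorem. These are replaced by a comparison of the orders of one pluricanonical form along two curves.

## Introduction

**0.1.** Principal value integrals on real and $p$-adic manifolds go back to the work of Langlands on orbital integrals [La]. Their motivic counterpart was defined by Veys [Ve1]. It occurs as a residue of motivic zeta functions, and its vanishing is studied in [Ve2] and [BSZ].

The integral $PV\int_X\omega^{1/d}$ is attached to a multi-valued rational form $\omega^{1/d}$ on a smooth variety $X$. One requires that the divisor of the form has normal crossings, and that it has no logarithmic poles, that is, no component of multiplicity $-1$.

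**0.2.** The form depends only on the function field of $X$, and for complete $X$ one may ask whether the same holds for the integral. Veys showed that this fails for rational surfaces [Ve1, 3.4], but holds for surfaces of nonnegative Kodaira dimension [Ve1, Theorem 3.6]. In this note we give a new proof of that theorem; see (3.2).

A single blowing-up preserves the integral, provided its exceptional curve is not a logarithmic pole. The difficulty is to connect two given models without ever creating such a pole.

**0.3.** The proof in [Ve1], which is the only earlier one we know, descends to the minimal model. It then shows that both given models dominate the smallest modification of it on which the divisor of the form has normal crossings. Besides the computation for one blowing-up, it relies on

1. existence and uniqueness of the minimal model, and through these on Castelnuovo's contraction criterion and intersection theory;
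2. embedded resolution of curves on a surface;
3. the factorization of birational morphisms of smooth surfaces into blowing-ups.

**0.4.** We need none of these three results. Given two models $X$ and $X'$, we blow up any point where $X\dashrightarrow X'$ is undefined, and observe that *the exceptional curve $E$ is already a curve on $X'$*. Otherwise some curve $C$ on $X'$ would satisfy
$$\operatorname{ord}_C\eta<\operatorname{ord}_E\eta\le\operatorname{ord}_C\eta$$
for a regular pluricanonical form $\eta$. So $E$ is not a logarithmic pole, and the two models have come one curve closer.

The only general facts used are the valuative criterion of properness, the factoriality of regular local rings [Ma, 20.3], and Krull's theorem that a prime minimal over a principal ideal of a Noetherian ring has height at most one [Ma, 13.5].

**0.5.** Our three lemmas are known, and we prove them in full. Lemma 1.2 is the usual discrepancy computation at a smooth point; compare [KM, §2.3]. Lemma 1.3 is a pointed version of [Be, Lemma II.9], with the same proof. Lemma 2.2 is the computation invoked in [Ve1, 3.2] and [Ve2, 1.5], and we borrow from those papers the device of allowing components of multiplicity zero.

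The statement in italics in (0.4) can also be deduced from the theory of minimal surfaces of Castelnuovo, Enriques and Zariski [Za], and the use of pluricanonical forms to control exceptional curves is classical. Our contribution is the direct argument for that statement, and the induction which derives the theorem from it.

**0.6.** The ground field $k$ is algebraically closed, as in [Ve1, §3]. Its characteristic, which is zero there, plays no role here. In §1 we prove two local facts about surfaces, in §2 we recall the integral and treat one blowing-up, and in §3 we prove the theorem.

## 1. Curves and their centres

**1.1.** Fix the function field $K$ of a surface over $k$. A *model* is a smooth complete surface together with an identification of its function field with $K$. Any two models are thus related by a canonical birational map. Points are closed, and curves are irreducible.

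We identify a curve $C$ on a model with its local ring $\mathcal O_C$, a discrete valuation ring of $K$. For any model $X$, the valuative criterion extends $\operatorname{Spec}K\to X$ uniquely to $\operatorname{Spec}\mathcal O_C\to X$. The closure of the image of the closed point is the *centre* of $C$ on $X$. There are two cases.

(i) The centre is a curve. Its local ring is a valuation ring of $K$ dominated by $\mathcal O_C$, hence equal to $\mathcal O_C$. We then say that $C$ *appears on* $X$.

(ii) The centre is a point $P$. Then $\mathcal O_C$ dominates $\mathcal O_{X,P}$.

Two models have a common dense open subset, so only finitely many curves appear on one and not on the other.

A *form of weight* $m\ge1$ is a nonzero element $\eta$ of $(\Omega^2_{K/k})^{\otimes m}$. Its order $\operatorname{ord}_C\eta$ is measured against a generator of $(\Omega^2_{\mathcal O_C/k})^{\otimes m}$, so it is the same on all models on which $C$ appears.

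**1.2. Lemma.** *Let $\eta$ be a form which is regular at a point $P$ of a model $X$, and let $E$ be the exceptional curve of the blowing-up of $P$. If $B$ is a curve on $X$ through $P$, and $C$ is a curve with centre $P$ on $X$, then*
$$0\le\operatorname{ord}_B\eta<\operatorname{ord}_E\eta\le\operatorname{ord}_C\eta .$$

*Proof.* Take local coordinates $x,y$ at $P$ and write $\eta=h\,(dx\wedge dy)^{\otimes m}$ with $h\in\mathfrak m_P^\mu\setminus\mathfrak m_P^{\mu+1}$. A local equation of $B$ lies in $\mathfrak m_P$, so $0\le\operatorname{ord}_B\eta\le\mu$.

In the chart $y=xw$ of the blowing-up we have $E=\{x=0\}$, $\operatorname{ord}_Eh=\mu$ and $dx\wedge dy=x\,dx\wedge dw$. So $\operatorname{ord}_E\eta=\mu+m$.

Finally, a uniformizer $t$ of $\mathcal O_C$ divides every element of $\mathfrak m_P$. Hence $t^\mu$ divides $h$. Writing $x=tx_1$ and $y=ty_1$, we also see that $t$ divides
$$dx\wedge dy=(x_1\,dt+t\,dx_1)\wedge(y_1\,dt+t\,dy_1).$$
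So $\operatorname{ord}_C\eta\ge\mu+m$. $\square$

*Note.* In particular, a form which is regular on one model has nonnegative order along all curves, and so is regular on every model. By definition, the Kodaira dimension is nonnegative precisely when such a form exists.

**1.3. Lemma.** *Let $X$ and $X'$ be models, and let the points $P\in X$ and $Q\in X'$ be the centres of one curve $E$. If $X\dashrightarrow X'$ is not defined at $P$, then some curve $C$ on $X'$ passes through $Q$ and has centre $P$ on $X$.*

*Proof.* Let $\Gamma\subset X\times X'$ be the closure of the graph. It is an integral surface with function field $K$. It contains the image of $\operatorname{Spec}\mathcal O_E$, and hence the point $(P,Q)$.

Since the map is not defined at $P$, one of the coordinate functions $g$ of an affine neighbourhood of $Q$ is not regular at $P$. Write $g=r/s$ with $r,s\in\mathcal O_{X,P}$ coprime; then $s(P)=0$.

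Near $(P,Q)$ the functions $g,r,s$ are regular on $\Gamma$. By Krull's theorem, $s$ vanishes along a curve of $\Gamma$ through $(P,Q)$, and then so does $r=gs$. Being coprime, $r$ and $s$ have no common zero on $X$ near $P$ other than $P$. So this curve is $\{P\}\times C$, where $C$ is a curve on $X'$ through $Q$.

The map $X'\dashrightarrow X$ is defined at the generic point of $C$, and $\Gamma$ is its graph wherever it is defined. So $C$ has centre $P$ on $X$. $\square$

## 2. Principal value integrals and one blowing-up

**2.1.** Fix a form $\omega$ of weight $d$. The associated *multi-valued form* $\omega^{1/d}$ has divisor $\frac1d\operatorname{div}\omega$. For every curve $C$ put
$$\alpha_C:=1+\tfrac1d\operatorname{ord}_C\omega .$$
We call a model $X$ *admissible* if $\operatorname{div}\omega$ has simple normal crossings on $X$, and $\alpha_C\ne0$ for all curves $C$ appearing on $X$. The second condition says that $\omega^{1/d}$ has no logarithmic poles on $X$.

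Let $K_0(\operatorname{Var}_k)$ be the Grothendieck ring of varieties and $L:=[\mathbb A^1]$. We compute in the localization of $K_0(\operatorname{Var}_k)[L^{-1/d}]$ at the elements $L^\alpha-1$, where $\alpha\in\frac1d\mathbb Z\setminus\{0\}$. The ring $\mathcal R_d$ of [Ve1, 1.5] is by definition a subring of this one, so our equalities of integrals hold in $\mathcal R_d$. Put
$$\varphi(\alpha):=\frac{L-1}{L^\alpha-1},$$
and note that $\varphi(1)=1$.

**Definition** [Ve1, 2.3]. Let $X$ be admissible, and let $C_i$, $i\in S$, be the components of $\operatorname{div}\omega$ on $X$. For $I\subset S$, let $C_I^\circ$ be the locus of points of $X$ that lie on $C_i$ exactly for $i\in I$. Then
$$PV\int_X\omega^{1/d}:=L^{-2}\sum_{I\subset S}[C_I^\circ]\prod_{i\in I}\varphi(\alpha_{C_i}).$$

**2.2. Lemma.** *Let $\tilde X$ be the blowing-up of an admissible model $X$ in a point $P$, with exceptional curve $E$. If $\alpha_E\neq0$, then $\tilde X$ is admissible and $PV\int_{\tilde X}\omega^{1/d}=PV\int_X\omega^{1/d}$.*

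*Proof.* In suitable local coordinates at $P$ we have
$$\omega=(\text{unit})\cdot x^{d(a-1)}y^{d(b-1)}(dx\wedge dy)^{\otimes d}$$
with $a,b\in\frac1d\mathbb Z\setminus\{0\}$. Here $a$ or $b$ equals $1$ if the corresponding axis is not in $\operatorname{div}\omega$, so all positions of $P$ are covered. Substituting $y=xw$ gives $\alpha_E=a+b$.

Near $E$, the divisor of $\omega$ is supported on $E$ and the strict transforms of the two axes. These meet $E$ transversally in two distinct points. So $\tilde X$ is admissible.

The sums defining the two integrals receive the same contribution from $X\setminus\{P\}=\tilde X\setminus E$. The point $P$ contributes $\varphi(a)\varphi(b)$. The curve $E$ consists of the two points above and a complement of class $L-1$, so it contributes
$$\varphi(a+b)\big(L-1+\varphi(a)+\varphi(b)\big).$$
These contributions are equal, as one sees on multiplying the identity
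$$L^{a+b}-1=(L^a-1)(L^b-1)+(L^b-1)+(L^a-1)$$
by $\varphi(a)\varphi(b)/(L^{a+b}-1)$. $\square$

## 3. Independence of the model

**3.1. Proposition.** *Suppose that the Kodaira dimension is nonnegative. Let $X$ and $X'$ be models, and let $P\in X$ be a point where $X\dashrightarrow X'$ is not defined. Then the exceptional curve $E$ of the blowing-up of $P$ appears on $X'$.*

*Proof.* Otherwise the centre of $E$ on $X'$ is a point $Q$. By Lemma 1.3 there is a curve $C$ on $X'$ through $Q$ with centre $P$ on $X$. Take a form $\eta$ that is regular on all models, and apply Lemma 1.2 twice.

On $X'$, the curve $C$ passes through $Q$ and $E$ has centre $Q$, so $\operatorname{ord}_C\eta<\operatorname{ord}_E\eta$. On $X$, the curve $C$ has centre $P$, so $\operatorname{ord}_E\eta\le\operatorname{ord}_C\eta$. This is a contradiction. $\square$

**3.2. Theorem** (Veys). *Let $\omega^{1/d}$ be a multi-valued form on a birational equivalence class of surfaces of nonnegative Kodaira dimension. Let $X$ and $X'$ be smooth complete models, on each of which $\omega^{1/d}$ has a normal crossings divisor and no logarithmic poles. Then*
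$$PV\int_X\omega^{1/d}=PV\int_{X'}\omega^{1/d}.$$

*Proof.* We use induction on the number $N$ of curves that appear on exactly one of $X$ and $X'$. If $X\dashrightarrow X'$ and its inverse are both morphisms, then they are isomorphisms respecting $\omega$, and we are done.

Otherwise we may assume by symmetry that $X\dashrightarrow X'$ is not defined at some point $P$. Let $\tilde X$ be the blowing-up of $P$. Its exceptional curve $E$ appears on $X'$ by Proposition 3.1. Hence $N>0$, and $\alpha_E\ne0$ because $X'$ is admissible. By Lemma 2.2, $\tilde X$ is admissible and has the same integral as $X$.

The curves appearing on $\tilde X$ are $E$ and those appearing on $X$. So $N-1$ curves appear on exactly one of $\tilde X$ and $X'$, and the induction hypothesis applies. $\square$

**3.3.** *Remarks.* (1) The Kodaira dimension enters only through Proposition 3.1, which fails for rational surfaces. In the counterexample [Ve1, 3.4], with the notation used there, the map $S_1\dashrightarrow S_5$ is undefined at $C_2\cap C_3$. The exceptional curve $C_4$ over this point does not appear on $S_5$, and it is a logarithmic pole.

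(2) In Proposition 3.1 the form $\eta$ need only be regular at $P$ and $Q$. This gives a relative version of the theorem. Let $V$ be any smooth surface, not necessarily complete, and let *model* now mean a smooth surface with a proper birational morphism to $V$. Centres still exist, by properness over $V$. The points $P$ and $Q$ both lie over the centre of $E$ on $V$, and we take for $\eta$ a local generator of $\Omega^2_V$ at that point. The rest of the proof is unchanged, so all admissible modifications of $V$ have the same integral. For surfaces, this answers both questions of [Ve1, 2.8] affirmatively.
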